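# Principal lines near partially umbilic curves: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopes, Sotomayor and Garcia described the principal lines of a generic hypersurface of $\mathbb R^4$ near its partially umbilic curves. We give a short proof of their classification. Polar coordinates for the traceless second fundamental form produce one vector field for all five types of points. Its invariants are computed by hand from the Codazzi tensor, and both transitions reduce to the same elementary model.

## 1. Introduction

Let $\alpha:M^3\to\mathbb R^4$ be a $C^k$ immersion of an oriented manifold, $5\le k<\infty$. Let $k_1\le k_2\le k_3$ be its principal curvatures and $\mathcal F_i$ its principal foliations. A point is *partially umbilic* if exactly two curvatures coincide. Reversing the normal exchanges the two cases, so we study $S=\{k_1=k_2<k_3\}$. Near $S$, let $\mathcal P$ be the plane field orthogonal to the third principal direction.

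**Known results.** Generic umbilics of surfaces were described by Darboux [1] and Gutierrez–Sotomayor [2], and their bifurcations in [3]. Garcia [4] studied generic partially umbilic points in $\mathbb R^4$. The most complete result is that of Lopes, Sotomayor and Garcia [5, Theorems 1–4]. For $k\ge6$ they describe the separatrix surfaces and stratified wedges at points of types $D_1,D_2,D_3,D_{12},D_{23}$, and show that generically no other type occurs. I know of no later proof; the sequel [6] treats singular partially umbilic sets.

The proof in [5] rests on Taylor expansions of the fundamental forms, of $k_3$ and of $\mathcal P$, checked by computer algebra. It solves the Lie–Cartan equation in local charts. It then treats $D_{12}$ and $D_{23}$ by separate centre-manifold computations and the classification of nilpotent planar singularities.

**What is new.** We prove all four theorems, with three simplifications.

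1. One explicit coordinate system replaces the implicit Lie–Cartan hypersurface for all types and both foliations.
2. The Codazzi tensor replaces the Taylor expansions. The long invariants $\chi_{12},\chi_{23}$ of [5] both come from the single formula (5).
3. Both transitions reduce, without computing a centre manifold, to a system with the signs of $\dot x=\mu-x^2$, $\dot\mu=0$, $\dot y=-y$. All strata are read from this model.

Lifting to the bundle of directions is the method of [2, 5], and saddle-nodes already appear in [3, 5]. Describing umbilics by a cubic form is classical [7]. Dividing a vector field by the equation of its equilibria is a device from bifurcation without parameters [8].

We use two textbook results: Thom's jet transversality theorem, and the following case of the invariant manifold theorem [9, Chapter 5].

**Fact.** Let a $C^m$ vector field on $\mathbb R^3$, $2\le m<\infty$, have an equilibrium $o$ with eigenvalues $\lambda<0$, $0$ and $\lambda'\ge0$.

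- (a) There is a locally invariant $C^m$ surface through $o$, transverse to the $\lambda$-eigenline.
- (b) If $\lambda'=0$, a neighbourhood of $o$ has a $C^{m-1}$ retraction $\Pi$ onto any such surface that commutes with the flow. It is the projection along the strong stable foliation.

## 2. Statements

An *adapted chart* at $p\in S$ presents the hypersurface as the graph of $h(u_1,u_2,u_3)$ over its tangent space, with Hessian $\operatorname{diag}(\kappa,\kappa,\kappa_3)$ and $h_{112}=0$ at the origin. As in [5], name the derivatives at the origin

$$a=h_{111},\quad b=h_{122},\quad c=h_{222},\quad q_{ijl}=\partial_1^i\partial_2^j\partial_3^l h,$$
$$A=h_{1111},\quad B=h_{1112},\quad C=h_{1122},\quad Q_{211}=h_{1123}.$$

Put $\delta=\kappa-\kappa_3<0$ and $\Delta=b(q_{201}-q_{021})+cq_{111}$. The invariants of [5], regrouped, are

$$\begin{aligned}
\chi_{12}={}&\delta\,(-\Delta B-bq_{111}C+b^2Q_{211}+b\kappa^3q_{111})-3\Delta q_{111}q_{201}\\
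&-bq_{111}(q_{201}q_{021}+2q_{111}^2)+b^2(q_{201}q_{012}+2q_{111}q_{102}),\\
\chi_{23}={}&\delta\,(bA+cB-bC-2b\kappa^3)+b(3q_{201}^2-q_{201}q_{021}-2q_{111}^2)+3cq_{111}q_{201}.
\end{aligned}$$

The point $p$ has one of the following types if, in some adapted chart, $b\ne0$ and the listed condition holds.

| Type | Condition |
|---|---|
| $D_1$ | $a/b>(c/2b)^2+2$ |
| $D_2$ | $1<a/b<(c/2b)^2+2$ and $a\ne2b$ |
| $D_3$ | $a/b<1$ |
| $D_{12}$ | $a=2b$ and $c\chi_{12}\ne0$ |
| $D_{23}$ | $a=b$ and $\Delta\chi_{23}\ne0$ |

Leaves are taken in $V\setminus S$, where $V$ is a small neighbourhood of $p$. Sets are understood as germs at $p$, and $\partial W=\overline W\setminus W$. A leaf *ends at* $s\in S$ if one of its ends converges to $s$. For a given foliation, $\mathcal A$ is the union of the leaves that end on $S$.

A *sheet* over an arc $S'\subset S$ is a surface fibred over $S'$, the fibre over $s$ being a leaf ending at $s$, which extends to a $C^{k-3}$ surface with boundary $S'$. A *wedge* is an open region whose leaves all end on $S$. A sector between sheets is *hyperbolic* if its leaves reach $\partial V$ at both ends.

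**Theorem 1.** Let $p$ have one of the five types. There are arbitrarily small $V$ in which $S$ is a regular $C^{k-2}$ arc, and each end of a leaf of $\mathcal F_1$ or $\mathcal F_2$ either reaches $\partial V$ or converges to a point of $S$. The arc has quadratic contact with $\mathcal P$ at a $D_{23}$ point and is otherwise transverse to $\mathcal P$.

**(I) Type $D_j$.** All points of $S$ have type $D_j$. Each foliation has $j$ sheets over $S$, which cut $V\setminus S$ into $j$ sectors. For $D_2$, one sector is a wedge. All other sectors are hyperbolic.

**(II) Type $D_{12}$.** The set $S\setminus\{p\}$ consists of arcs $S_1,S_2$ of types $D_1,D_2$. For each foliation, $\mathcal A$ is the disjoint union of:

- a sheet $W_1\cup F_1\cup W_2$ over $S_1\cup\{p\}\cup S_2$;
- a sheet $W_3$ over $S_2$;
- a leaf $F_2$ and a $C^{k-4}$ surface $W_4$ of leaves, all ending at $p$ with a common tangent, different from that of $F_1$;
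- a wedge $\mathcal W$ of leaves ending on $S_2$.

Moreover $\partial W_3=F_2\cup S_2\cup\{p\}$, $\partial W_4=F_1\cup F_2\cup\{p\}$, and
$$\partial\mathcal W=W_2\cup W_3\cup W_4\cup F_1\cup F_2\cup S_2\cup\{p\}.$$

**(III) Type $D_{23}$.** The set $S\setminus\{p\}$ consists of arcs $S_2,S_3$ of types $D_2,D_3$. Let $(\mathcal F',\mathcal F'')$ be $(\mathcal F_1,\mathcal F_2)$ if $b\chi_{23}<0$, and $(\mathcal F_2,\mathcal F_1)$ otherwise.

There are regular $C^{k-3}$ surfaces $W_1,W_2,W_3$ containing $S$. Each is divided by $S$ into an $\mathcal F'$-invariant half $W_j'$ and an $\mathcal F''$-invariant half $W_j''$. The halves $W_1',W_2',W_1'',W_2''$ are sheets over $S$; call their fibres over $p$ respectively $F_1,F_2,F_3,F_4$. The two sheets of each foliation bound a hyperbolic sector and a second sector, as follows.

- For $\mathcal F'$, the second sector is a wedge $\mathcal W_1$ of leaves ending on $S_2$, with $\partial\mathcal W_1=W_1'\cup W_2'\cup S$. It contains $W_3'$, whose leaves join $S_3$ to $S_2$.
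- For $\mathcal F''$, the part of $\mathcal A$ in the second sector has four pieces. Two lie in $W_3''$: a sheet over $S_3$ and a leaf $F_5$ ending at $p$. The others are a $C^{k-4}$ surface $W_4$ of leaves ending at $p$, and a wedge $\mathcal W_2$ of leaves ending on $S_2$. Here $\partial W_4=F_3\cup F_4\cup\{p\}$ and
$$\partial\mathcal W_2=W_1''|_{S_2}\cup W_2''|_{S_2}\cup W_4\cup F_3\cup F_4\cup S_2\cup\{p\}.$$

The separatrices of [5] form the boundary of $\mathcal A$, so the theorem gives both their existence and their uniqueness. Part (III) also corrects two details of [5, Theorem 3]. First, the foliation that carries $W_4$ depends on the sign of $b\chi_{23}$, and both signs occur. Second, only the $D_2$ arc lies in $\partial\mathcal W_2$.

**Theorem 2.** Let $M$ be compact. The immersions that have no umbilics, and whose partially umbilic points all have one of the five types, form a $C^4$-open and $C^k$-dense set. For these immersions the partially umbilic set is a finite, possibly empty, union of regular closed curves. Finitely many points of types $D_{12},D_{23}$ divide it into pieces of constant type $D_1$, $D_2$ or $D_3$.

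## 3. The cubic form

Fix an adapted chart at $p$. Choose a $C^{k-2}$ orthonormal frame with $E_1,E_2$ spanning $\mathcal P$ and $E_i(p)=\partial/\partial u_i$. After rotating $E_1,E_2$ by an angle linear in $u$, we have $\langle\nabla E_1,E_2\rangle=0$ at $p$. Extend all tensors complex multilinearly, and put

$$E=E_1+iE_2,\qquad f=II(E,E),\qquad v+iw=e^{-i\theta}E.$$

Then $S=\{f=0\}$ and

$$e^{-2i\theta}f=II(v,v)-II(w,w)+2i\,II(v,w).\tag{1}$$

Define real functions $R,\Theta$ of the point and of $\theta$ by

$$R+2i\Theta=e^{-2i\theta}\,df(v).$$

The tensor $T=\nabla II$ is symmetric by the Codazzi equation, and $T_p=D^3h(0)$. On $S$ we have $II(\nabla E,E)=k_1\langle\nabla E,E\rangle=0$, so $df=T(\cdot,E,E)$. Hence, on $S$,

$$R=T(v,v,v)-T(v,w,w),\qquad \Theta=T(v,v,w),\tag{2}$$

and

$$df_p=(a-b)\,du_1-c\,du_2+(q_{201}-q_{021})\,du_3+2i\,(b\,du_2+q_{111}\,du_3).\tag{3}$$

A *root* at a point of $S$ is a zero $\theta$ of $\Theta$, counted modulo $\pi$. Call it a *saddle*, a *node* or *degenerate* according as $R\Theta_\theta$ is negative, positive or zero. By (2), these notions do not depend on the frame. Roots exist because $\Theta(\theta+\pi)=-\Theta(\theta)$, and they are exactly the directions of the $u_1$-axes of adapted charts.

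Since $v_\theta=w$ and $w_\theta=-v$, at $p$ and $\theta=0$ we have

$$R=a-b,\qquad \Theta_\theta=2b-a,\qquad R_\theta=-c,\qquad\Theta_{\theta\theta}=2c.\tag{4}$$

**Lemma 1.** The numbers of roots are as follows.

| | $D_1$ | $D_2$ | $D_3$ | $D_{12}$ | $D_{23}$ |
|---|---|---|---|---|---|
| saddles | 1 | 2 | 3 | 1 | 2 |
| nodes | 0 | 1 | 0 | 0 | 0 |
| degenerate | 0 | 0 | 0 | 1 | 1 |

A point with no degenerate root has type $D_j$, where $j$ is the number of saddles.

*Proof.* With $P=\tan\theta$, (2) gives
$$\Theta=-\cos^3\theta\;P\,(bP^2-cP+a-2b),\qquad \Theta(\pi/2)=-b.$$
Let $b\neq0$, and let $P_1,P_2$ be the zeros of the quadratic factor, so that $P_1P_2=a/b-2$. At a real root $P_1\ne0$, the imaginary part of $df(v)=e^{2i\theta}R$ gives $R=b/\cos\theta$. Therefore
$$R\Theta_\theta=-b^2P_1(P_1-P_2).$$
So $P_1$ is a saddle unless $P_2$ has the same sign and $|P_2|\ge|P_1|$. In that case $P_1$ is a node if the inequality is strict. At the root $0$ we have $R\Theta_\theta=(a-b)(2b-a)$. This gives the table.

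Suppose no root is degenerate. Then $a\ne b$, $a\ne 2b$, and the quadratic has no double zero. Also $b\ne0$: otherwise, by (3), some unit $v\in\mathcal P$ has $df(v)=0$, which is a root with $R=0$. So one of $D_1,D_2,D_3$ holds. ∎

In §§3–6, assume from now on that $p$ has one of the five types. By (3), $df_p$ has rank two. Put $z=u_1$ for $D_{23}$ and $z=u_3$ otherwise. Then $(f,z)\in\mathbb C\times\mathbb R$ is a $C^{k-2}$ chart in which $S$ is the $z$-axis. Also by (3), $S$ is tangent to $\mathcal P$ at $p$ only for $D_{23}$.

**Lemma 2.** At the degenerate root of a $D_{12}$ point, $\Theta_z=\chi_{12}/(b^2\delta)$. At that of a $D_{23}$ point, the derivative of $R$ along the curve of roots is $dR/dz=\chi_{23}/(b\delta)$.

*Proof.* For a graph, $II_{ij}=h_{ij}/\sqrt{1+|dh|^2}$ and $\Gamma^n_{ij}=h_nh_{ij}/(1+|dh|^2)$. Hence
$$T_{ijl}=h_{ijl}-\sum_{\rm cyc}\sum_n h_{ij}h_{ln}h_n+O(|u|^2),$$
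where the first sum runs over cyclic permutations of $i,j,l$.

Let $t=\partial_z|_p$. Differentiating $II(E_l,E_3)=0$ gives $\nabla_tE_l=\delta^{-1}T(E_l,E_3,t)E_3$ for $l=1,2$. So, for $i,j,l\in\{1,2\}$, the derivative of $T(E_i,E_j,E_l)$ along $t$ is

$$T'_{ijl}=\sum_n t_n\Big[h_{ijln}+\sum_{\rm cyc}\Big(\frac{h_{ij3}h_{l3n}}{\delta}-\kappa^3I_{ij}I_{ln}\Big)\Big],\tag{5}$$

where $I$ is the identity matrix. In particular,

$$\begin{aligned}T'_{112}={}&t_1\Big(B+\frac{3q_{111}q_{201}}\delta\Big)+t_2\Big(C-\kappa^3+\frac{q_{201}q_{021}+2q_{111}^2}\delta\Big)\\&+t_3\Big(Q_{211}+\frac{q_{201}q_{012}+2q_{111}q_{102}}\delta\Big).\end{aligned}$$

For $D_{12}$, (3) gives $t=(-\Delta/b^2,-q_{111}/b,1)$. Thus $\Theta_z=T'_{112}=\chi_{12}/(b^2\delta)$.

For $D_{23}$ we have $t=(1,0,0)$, and (5) also gives
$$T'_{111}=A-3\kappa^3+\frac{3q_{201}^2}\delta,\qquad T'_{122}=C-\kappa^3+\frac{q_{201}q_{021}+2q_{111}^2}\delta.$$
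By (2) and (4),
$$\frac{dR}{dz}=R_z-\frac{R_\theta\Theta_z}{\Theta_\theta}=T'_{111}-T'_{122}+\frac cb\,T'_{112}=\frac{\chi_{23}}{b\delta}.\qquad∎$$

At a root, $\det(df|_{\mathcal P})=2R\,T(v,w,w)$, and this determinant is a nonvanishing multiple of $\langle\partial_z,E_3\rangle$. So Lemma 2 also proves the quadratic contact at $D_{23}$.

## 4. One vector field

Write $f=re^{2i\theta}$, allowing both signs of $r$. For small $\eta$, put
$$V=\{|f|,|z|<\eta\},\qquad N=\{(r,\theta,z)\in\mathbb R^3:|r|,|z|<\eta\}.$$
Modulo $\theta\mapsto\theta+\pi$, each half $\pm r>0$ of $N$ maps diffeomorphically onto $V\setminus S$. The plane $r=0$ maps onto $S$, and the *axis* $r=z=0$ maps to $p$.

By (1), $v$ is tangent to $\mathcal F_2$ where $r>0$ and to $\mathcal F_1$ where $r<0$. Along $rv$ we have $(\dot r+2ir\dot\theta)e^{2i\theta}=r\,df(v)$. So the leaves of both foliations are the orbits with $r\ne0$ of the $C^{k-3}$ vector field

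$$X:\qquad \dot r=rR,\qquad \dot z=rZ,\qquad\dot\theta=\Theta,\qquad\text{where } Z=dz(v).\tag{6}$$

Its equilibria are the roots, on $r=0$. In the order $(r,z,\theta)$ its Jacobian there is triangular, with eigenvalues $R,0,\Theta_\theta$, and $\partial_\theta$ is an eigenvector for $\Theta_\theta$. We reverse time whenever convenient.

## 5. Saddles and nodes

At a saddle root of $p$, orient time so that $\Theta_\theta<0<R$. Fact (a) gives an invariant $C^{k-3}$ graph $\theta=g(r,z)$, which we call a *wall*. Its image, parametrized by

$$(r,z)\longmapsto(re^{2ig(r,z)},z),\tag{7}$$

is a regular surface containing $S$. On the wall, leaves solve the regular equation $dz/dr=Z/R$. Thus the two halves of this surface are sheets over $S$, one for each foliation.

For $q$ on a wall, let $e(q)\in S$ be the end of its leaf. For $q$ on $r=0$, let $e(q)$ be its image in $S$.

Let $\theta_1$ be a saddle root, and suppose $(\theta_1,\theta_2]$ contains no root of $p$. Call $\Omega=N\cap\{g<\theta\le\theta_2\}$ a *flank*, and $N\cap\{\theta=\theta_2\}$ its *gate*. Flanks on the other side of the wall are defined symmetrically.

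**Lemma 3.** For small $\eta$ the following hold.

- (a) No half-orbit with $r\ne0$ stays in $\Omega$ for infinite time.
- (b) Orbits through points of $\Omega$ near the axis meet the gate. The resulting submersion $\tau$ to the gate extends continuously to the wall. On the wall and on $r=0$, it sends $q$ to the point of the gate above $e(q)$.
- (c) Fix a half $\pm r>0$. Let $\nu$ be continuous on the closed half-gate near the axis. Suppose that on $r=0$ it is positive above one component $S^+$ of $S\setminus\{p\}$ and negative above the other. Then a point $q$ near the axis, on the wall or on $r=0$, in the closed half-flank lies in the closure of $\{\nu\circ\tau>0\}$ exactly when $e(q)\in S^+\cup\{p\}$. It lies in the closure of $\{\nu\circ\tau=0\}$ exactly when $e(q)=p$. Both sets are taken in the open half-flank.

*Proof.* Now orient time so that $R<0<\Theta_\theta$ at $\theta_1$, and put $y=\theta-g$. The wall is invariant, so $\dot y=Uy$ with $U$ continuous. On the axis, $U=\Theta/(\theta-\theta_1)$ is positive over $[\theta_1,\theta_2]$. Hence $U$ has a positive lower bound on $\Omega$. Also $R$ has a negative upper bound on some strip $0\le y\le y_0$.

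In forward time $y$ grows exponentially. In backward time an orbit remaining in $\Omega$ enters the strip, where $|r|$ grows exponentially. This proves (a).

In forward time, $|r|$ decreases in the strip and $|dz/dr|$ is bounded there. The rest of $\Omega$ is crossed in bounded time. By (6), for some constant $K$, forward orbits in $\Omega$ therefore satisfy
$$|r(t)|+|z(t)-z(0)|\le K|r(0)|.\tag{8}$$
So orbits starting near the axis reach the gate, and they cross it transversally.

For $q$ on the wall, follow its orbit for a fixed long time, until $(r,z)$ is close to its limit. Nearby orbits stay close during that time, and (8) controls them afterwards. This proves (b).

Part (c) follows from the continuity of $\nu\circ\tau$. If $e(q)=p$, this function takes both signs arbitrarily near $q$ in the open half-flank. By the intermediate value theorem it also vanishes arbitrarily near $q$ there. ∎

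The walls cut $N$ into invariant chambers. By Lemma 1, a chamber contains at most one root of $p$. A chamber with no root is the union of two flanks with a common gate. A chamber with a root $\theta_0$ is the union of two flanks and a *core* $|\theta-\theta_0|\le\varepsilon$. We choose $\varepsilon$ small first, and then $\eta$.

Since $\Theta\ne0$ on a gate and $\theta$ ranges over $\mathbb R$, an orbit crosses each gate at most once. Lemma 3(a) now gives:

> $(*)$ A half-orbit with $r\ne0$ that never reaches $\partial N$ lies in a wall or eventually stays in a core. An orbit that leaves a core does not return to it.

**Proof of Theorem 1(I).** Nondegenerate roots persist, so nearby points of $S$ have the same type by Lemma 1. There are $j$ walls modulo $\pi$. By $(*)$, a chamber without a root gives a hyperbolic sector of each foliation.

At a node, orient time so that $R,\Theta_\theta<0$. The flow enters the core through both gates. In the core, $|r|$ decays exponentially and $|dz/dr|$ is bounded. So forward orbits that stay in $N$ end on $S$, those starting near the axis do stay in $N$, and backward orbits leave the core. By Lemma 3(b), the whole chamber gives a wedge of each foliation. ∎

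## 6. The two transitions

Let $p$ have type $D_{12}$ or $D_{23}$. Its degenerate root is the origin of $N$. By (4), exactly one eigenvalue $\lambda$ there is nonzero. Orient time so that $\lambda<0$.

**Lemma 4.** There are $C^1$ coordinates $(x,\mu,y)$ centred at the origin, with $\mu$ of class $C^{k-4}$, in which

$$\operatorname{sgn}\dot x=\operatorname{sgn}(\mu-x^2),\qquad \dot\mu=0,\qquad\operatorname{sgn}\dot y=-\operatorname{sgn}y.\tag{9}$$

The equilibria are nodes for $x>0$ and saddles for $x<0$. Furthermore:

- For $D_{12}$, we have $r=y$, and $\mu=\pm z$ on $r=0$.
- For $D_{23}$, we have $\{r=0\}=\{\mu=x^2\}$, and on this surface $x$ is a strictly monotone function of $z$. Where $\mu<x^2$, the sign of $r$ is that of $-b\chi_{23}$.

*Proof.* In both cases there is an invariant surface $\Sigma=\{y=0\}$, transverse to the $\lambda$-eigenline, on which $X$ factors as a function $G$ times a vector field $Y$:

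| | $y$ | coordinates on $\Sigma$ | $G$ | $Y$ |
|---|---|---|---|---|
| $D_{12}$ | $r$ | $(\theta,z)$ | $\Theta$ | $\partial_\theta$ |
| $D_{23}$ | $\theta-g(r,z)$, from Fact (a) | $(r,z)$ | $r$ | $R\partial_r+Z\partial_z$ |

In the second row $Y(0)=\pm\partial_z$, and $\Sigma\cap\{r=0\}$ is the curve of roots. So (4) and Lemma 2 say, in both cases, that at the origin
$$Y\ne0,\qquad G=YG=0,\qquad dG\ne0,\qquad Y^2G\ne0.$$

Replacing $(G,Y)$ by $(-G,-Y)$ if needed, assume $Y^2G<0$. Take flow-box coordinates $(s,\mu)$ on $\Sigma$ with $Y=\partial_s$ and $G_\mu>0$. For $D_{12}$ take $\mu=\pm z$. Then $G$ has the sign of $\mu-\gamma(s)$, where $\gamma(0)=\gamma'(0)=0<\gamma''(0)$. Replace $s$ by the $C^1$ coordinate $x=\operatorname{sgn}(s)\sqrt{\gamma(s)}$.

Extend $x$ and $\mu$ off $\Sigma$ by composing with the retraction $\Pi$ of Fact (b). Since $\Sigma$ is invariant, $\dot y=(\lambda+o(1))y$. This proves (9). At a nearby equilibrium the eigenvalues are $0$, a number close to $\lambda$, and $YG=-\gamma'G_\mu$. The last has the sign of $-x$, which identifies the nodes and saddles.

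It remains to locate $r=0$ for $D_{23}$. Along an orbit in $r=0$ near the origin, $z$ is constant and $y=O(e^{\lambda t/2})$. Hence $\rho=r\circ\Pi=O(|y|)$ decays at least at this rate. But $\dot\rho=(R\circ\Pi)\rho$, with $|R\circ\Pi|<|\lambda|/4$ because $R(0)=0$. So $\rho=0$.

Thus $\Pi$ sends this orbit to an equilibrium, which must be its limit. It follows that the surfaces $r=0$ and $\mu=x^2$ coincide near the origin, and that $x$ is a monotone function of $z$ there. Finally, the $Y$-orbit $\mu=0$ lies in $\mu\le x^2$, and by Lemma 2 it has the equation
$$r=\frac{\chi_{23}}{2b\delta}\,z^2+o(z^2).$$
Since $\delta<0$, this gives the sign of $r$. ∎

In (9), $x$ and $y$ are monotone along orbits. So a half-orbit that stays in a small closed box converges to an equilibrium. The nonconstant convergent half-orbits are exactly the following.

| Initial point | Time direction | Limit |
|---|---|---|
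| $\mu>0,\ x>-\sqrt\mu$ | forward | node |
| $\mu>0,\ x=-\sqrt\mu$ | forward | saddle |
| $\mu=0,\ x\ge0$ | forward | origin |
| $y=0,\ \mu>0,\ x<\sqrt\mu$ | backward | saddle |
| $y=0,\ \mu=0,\ x<0$ | backward | origin |

Choose the core inside this box. The axis is $\{\mu=y=0\}$ for $D_{12}$ and $\{\mu=x=0\}$ for $D_{23}$. In either case, a listed half-orbit that starts near the axis stays near it, and hence stays in $N$.

By $(*)$, the table therefore describes $\mathcal A$ in the core near the axis. In a flank, $\mathcal A$ is the preimage under $\tau$ of its trace on the gate. It also follows from $(*)$ that every end of a leaf reaches $\partial V$ or converges to a point of $S$.

**Proof of Theorem 1(II).** The two foliations correspond to $y>0$ and $y<0$. Fix either half. The degenerate root disappears for $\mu<0$ and splits into a saddle and a node for $\mu>0$. By Lemma 1, these ranges give the arcs $S_1$ and $S_2$.

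The wall gives the sheet $W_1\cup F_1\cup W_2$. By the table, the rest of $\mathcal A$ consists of the leaves through
$$\mathcal W=\{\mu>0,\ x>-\sqrt\mu\},\qquad W_3=\{\mu>0,\ x=-\sqrt\mu\},$$
$$F_2=\{\mu=x=0\},\qquad W_4=\{\mu=0,\ x>0\}.$$
Near each saddle with $x<0$, the surface $W_3$ contains the corresponding half of that saddle's wall, and so coincides with it. Transporting by the flow shows that $W_3$ is a $C^{k-3}$ sheet. The limiting tangent of a leaf is $v$ at its limiting root, which gives the statement about tangents.

In the core, the frontiers are visible from these equations. Near the axis, the gate with $x<0$ meets none of the four sets. The gate with $x>0$ meets only $\mathcal W$ and $W_4$, in $\{\mu>0\}$ and $\{\mu=0\}$ respectively.

Apply Lemma 3(c) to the latter gate with $\nu=\mu$. On the wall and on $S$, the closure of $\mathcal W$ acquires exactly $W_2\cup F_1\cup S_2\cup\{p\}$, and that of $W_4$ acquires exactly $F_1\cup\{p\}$. This gives the stated frontiers. ∎

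**Proof of Theorem 1(III).** The degenerate root continues as a node for $x>0$ and as a saddle for $x<0$. By Lemma 1, these ranges give the arcs $S_2$ and $S_3$. By (7), the two walls and $\Sigma$ give the regular surfaces $W_1,W_2,W_3$. The chamber without a root gives the hyperbolic sectors.

By Lemma 4, $\mathcal F'$ corresponds to $\mu>x^2$. There every orbit converges forward to a node, and those in $y=0$ also converge backward to a saddle. By Lemma 3(b), the whole second sector is the wedge $\mathcal W_1$.

The foliation $\mathcal F''$ corresponds to $\mu<x^2$. There the table gives the sheet $\{y=0,\ x<0,\ 0<\mu<x^2\}$ over $S_3$, the leaf $F_5=\{y=\mu=0,\ x<0\}$, and
$$\mathcal W_2=\{x>0,\ 0<\mu<x^2\},\qquad W_4=\{x>0,\ \mu=0\}.$$
Again the frontiers in the core are visible.

Only the last two sets meet the gates. They meet each half-gate in $\{\nu>0\}$ and $\{\nu=0\}$ respectively, where $\nu=\min(x,\mu)$. On $r=0$ this function has the sign of $x$. Lemma 3(c), applied to both flanks, gives the stated frontiers. ∎

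## 7. Proof of Theorem 2

Let $H$ be the space of polynomials $h(u_1,u_2,u_3)$ with terms of degrees $2$ to $4$. Those with Hessian $\operatorname{diag}(\kappa,\kappa,\kappa_3)$ and $h_{112}=0$ at the origin form a subspace of codimension $5$. Here we impose no order on $\kappa,\kappa_3$. In this subspace consider the algebraic set
$$H_0=\{a=b,\ b\Delta\chi_{23}=0\}\ \cup\ \{a=2b,\ bc\chi_{12}=0\}.$$
It has codimension $7$ in $H$. It is preserved by changing the sign of $h$ or of any $u_i$.

Let $\mathcal B$ be the union of $O(3)\cdot H_0$ with the umbilic polynomials, which have codimension $5$. Since $O(3)$ is compact and three-dimensional, $\mathcal B$ is a closed semialgebraic set of codimension at least $4$.

A partially umbilic point has one of the five types exactly when its polynomial lies outside $\mathcal B$. Indeed, by (4), a chart belonging to $H_0$ has a degenerate root as its $u_1$-axis. Points of type $D_j$ have no such root. Points of type $D_{12}$ or $D_{23}$ have exactly one, which determines the chart up to signs, and that chart is not in $H_0$.

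Conversely, suppose the polynomial lies outside $\mathcal B$. If no root is degenerate, Lemma 1 applies. Otherwise the chart at a degenerate root has $a=b$ or $a=2b$, and so satisfies $D_{23}$ or $D_{12}$.

After a local choice of tangent frames, the map from $4$-jets of immersions to their polynomials in $H$ is a submersion. So the excluded jets form a closed set, stratified by submanifolds of codimension at least $4>\dim M$. Avoiding this set is a $C^4$-open condition because $M$ is compact. It is a $C^k$-dense condition by smooth approximation and Thom's transversality theorem.

For such an immersion there are no umbilics, so the partially umbilic set is compact. By Theorem 1 it is a one-dimensional manifold, the transition points are isolated, and the type is locally constant elsewhere. ∎
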